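\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\brho}{\bar\rho}

\title{\sc two-sided, dimension-free error estimates for the laplace approximation in bayesian inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
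\maketitle

\begin{abstract}
We determine the total variation error of the Laplace approximation for individual posterior distributions, up to universal constants. Let $\rho$ be the probability that a Metropolis step between two independent draws from the approximation is rejected. For every log-concave posterior, in every dimension, the error lies between $\rho/2$ and $90\rho$. As $\rho\to0$, the constant $90$ improves to $1+O(1/\ln(1/\rho))$, and then both bounds are sharp. No bounds on derivatives are needed. Under the assumptions of Helin and Kretschmann, which allow for non-log-concave posteriors, the estimate holds up to an exponentially small term, in a parameter range that we show to be optimal. We also prove a dimension-free reverse Pinsker inequality for log-concave measures. It implies that importance weights recover the error to any relative accuracy, from a number of samples that does not depend on the dimension. The main tool is a sharp Gaussian tail comparison for semiconvex functions.
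\end{abstract}

\section{Introduction}

In a large Bayesian inverse problem \cite{Stuart}, the posterior is often replaced by its Laplace approximation, the Gaussian measure that matches the mode and the curvature of the log-density at the mode. One would then like to know how large the resulting error is for the data at hand.

Helin and Kretschmann \cite{HK} bounded the total variation (TV) error at a fixed noise level. If $d$ is the dimension and $\kappa$ bounds the third differential of the standardized log-posterior, their explicit estimate is of order $\kappa d^{3/2}$. Later work reduced this to $\kappa d$ \cite{KGB,KatBvM} and replaced $d$ by an effective dimension \cite{KS}. The order $\kappa d$ cannot be improved in the worst case \cite{KatSkew}. For a given posterior, however, these bounds can exceed the true error by an arbitrarily large factor, and they involve tensor norms that are hard to compute.

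In this paper we identify a quantity that is equivalent to the error. Let $f$ be the remainder of the second order Taylor expansion of the negative log-posterior density, let $X,X'$ be independent draws from the Laplace approximation, and set
\begin{equation}\label{eq:rho}
 \rho:=\tfrac12\,\E\big[1-e^{-|f(X)-f(X')|}\big].
\end{equation}
This is the mean of a bounded variable that costs two evaluations of the forward mapping. In general $\rho$ cannot control the error, because the posterior may have mass where the Gaussian has almost none. We show that convexity rules this out, with constants that do not depend on the dimension.

\subsection{Our contributions}

Write $T$ for the TV error. There are three main results.
\begin{enumerate}
\item Theorem~\ref{thm:central} shows that every log-concave posterior satisfies
\[
 \frac\rho2\le T\le\min\Big\{90,\ 1+\frac{C}{\ln(1/\rho)}\Big\}\,\rho .
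\]
If the posterior is only log-concave on a convex set, the probabilities of the complement of that set are added. The constants $\frac12$ and $1$ and the order of the logarithmic term are optimal (Proposition~\ref{prop:sharp}).
\item Theorem~\ref{thm:explicit} gives the two-sided estimate, up to an exponentially small term, under the assumptions of \cite{HK}. It requires $\kappa$ to be small compared with $d^{-1/2}$, where \cite{HK} requires $d^{-3/2}$. The precise condition is optimal up to a universal factor (Proposition~\ref{prop:range}).
\item Theorems~\ref{thm:pinsker} and~\ref{thm:weights} treat errors of any size. The relative entropy of a log-concave posterior with respect to a Gaussian is at most $CT(1-T)^{-C}$. An estimator built from $N$ importance weights recovers $T$ with vanishing relative error as $NT\to\infty$, uniformly over dimensions and log-concave posteriors.
\end{enumerate}

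\subsection{Relevant literature}

Convergence in the small noise limit was proved in \cite{SSW}, and effective dimensions were used in \cite{Spok}. The strongest general upper bounds we know are those of Kasprzak, Giordano and Broderick \cite{KGB}, Katsevich \cite{KatBvM}, and Katsevich and Spokoiny \cite{KS}. They use strong convexity near the mode and a logarithmic Sobolev inequality, and they control the error through the Gaussian mean of $|\nabla f|^2$. Our estimate implies a bound of this type and can be arbitrarily smaller (Remarks~\ref{rem:compare} and~\ref{rem:example}). Katsevich \cite{KatSkew} isolates the cubic contribution to $T$, with a remainder controlled by third and fourth derivatives. This yields lower bounds when the cubic term dominates. Corrections to the Laplace approximation are studied in \cite{KatSkew,KK,PK}.

The idea of measuring the error by the fluctuation of $f$ goes back at least to Dehaene \cite{Deh}. He proposed $\frac12\Var f(X)$ as an approximation of the relative entropy, with error bounds in terms of $\sup|f|$ or of third derivatives. Pitt \cite{Pitt} derives limit laws for Metropolis samplers with Laplace proposals, assuming that the density ratios are uniformly integrable. Meckes and Meckes \cite{MM} compare TV distance and relative entropy for isotropic log-concave measures, with factors that depend on the dimension.

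For \emph{convex} $f$, lower deviation inequalities that do not involve $\nabla f$ are due to Paouris and Valettas \cite{PV}, with refinements by Chen \cite{Chen}. They rest on Ehrhard's inequality and do not apply here, since only $f+\frac12|\cdot|^2$ is convex. The martingale that we use instead is familiar from stochastic proofs of Gaussian isoperimetry and noise stability \cite{BM,Eldan}.

\subsection{Organization of the paper}

Section~\ref{sec:setup} fixes the notation. Section~\ref{sec:central} contains the central estimate, its proof, and examples showing its sharpness. Section~\ref{sec:explicit} makes it explicit under the assumptions of \cite{HK}. Section~\ref{sec:whole} deals with the whole range of errors.

\section{Preliminaries and set-up}\label{sec:setup}

The data are $y=G(x)+\sqrt\eps\,\zeta$, with unknown $x\in\R^d$ and standard normal noise $\zeta$, and the prior has density $e^{-R}$. The posterior $\mu^y$ has a density proportional to $e^{-I/\eps}$, where
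\[
 I=\Phi+\eps R-\min(\Phi+\eps R),\qquad \Phi(x)=\tfrac12|y-G(x)|^2 .
\]
The form of $\Phi$ plays no role below. We assume that $I$ is continuous and has a unique minimizer $\hat x$, at which it has a positive definite Hessian $\Sigma^{-1}$. The Laplace approximation is $\mathcal L_{\mu^y}=\mathcal N(\hat x,\eps\Sigma)$.

We work in the coordinates $u=(\eps\Sigma)^{-1/2}(x-\hat x)$. There $\mathcal L_{\mu^y}$ becomes the standard Gaussian measure $\gamma$, and $\mu^y$ becomes $\nu=h\gamma$ with $h\propto e^{-f}$, where
\[
 V(u):=\eps^{-1}I\big(\hat x+(\eps\Sigma)^{1/2}u\big),\qquad f(u):=V(u)-\tfrac12|u|^2 .
\]
For a function $g$ on $\R^d$ we write $\E g=\int g\di\gamma$. The error is
\[
 T:=\dTV(\mu^y,\mathcal L_{\mu^y})=\sup_A|\nu(A)-\gamma(A)|=\E(h-1)_+=\E(1-h)_+ .
\]
Let $\omega(t):=1-e^{-|t|}$ and $\omega(\infty):=1$. This function is subadditive, and $\omega(\ln s)\le|s-1|$ for $s>0$. With independent $X,X'\sim\gamma$, the quantity \eqref{eq:rho} is
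\begin{equation}\label{eq:rho2}
 \rho=\tfrac12\E\,\omega\big(f(X)-f(X')\big)=\E\Big(1-\frac{h(X')}{h(X)}\Big)_+ ,
\end{equation}
which is the Metropolis probability of rejecting the move from $X$ to $X'$.

We call a Borel function $F\colon\R^d\to(-\infty,\infty]$ \emph{semiconvex} if $F+\frac12|\cdot|^2$ is convex, that is, if
\begin{equation}\label{eq:semi}
 F\big((1-s)u+sv\big)\le(1-s)F(u)+sF(v)+\tfrac12s(1-s)|u-v|^2,\qquad 0<s<1 .
\end{equation}
Thus $e^{-F}\gamma$ has a log-concave Lebesgue density exactly when $F$ is semiconvex.

Let $\varphi$ be the standard normal density on $\R$ and $\Psi(t):=\int_t^\infty\varphi$. We use the standard inequalities
\begin{equation}\label{eq:mills}
 \varphi(L)\le(L+L^{-1})\Psi(L),\qquad \Psi(L+b)\le e^{-bL}\Psi(L),\qquad L,b>0 .
\end{equation}
The letters $C,c$ denote positive universal constants that may change from line to line.

\section{Central error estimate}\label{sec:central}

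The estimate of \cite{HK} starts from $T\le\E|e^{-f}-1|$ and bounds the integrand pointwise. We subtract a suitable constant from $f$ and then argue as follows. Where $f$ is positive or bounded, $|e^{-f}-1|$ is comparable to $\omega(f)$, so the only difficulty is the set where $f$ is very negative. By \eqref{eq:semi}, $f$ can descend to a very negative value only gradually along any line. We construct random lines that lead from this set back to the bulk of $\gamma$, and conclude that moderately negative values of $f$ are much more likely than very negative ones.

\begin{assumption}\label{ass:convex}
The function $V$ is convex on a closed convex set $U\subset\R^d$ with nonempty interior.
\end{assumption}

We set $\brho:=\rho+\gamma(U^c)$ and $\nu_U:=\nu(\,\cdot\mid U)$. For a log-concave posterior one takes $U=\R^d$, so that $\brho=\rho$ and $\nu(U^c)=0$.

\begin{theorem}\label{thm:central}
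Under Assumption~\ref{ass:convex},
\begin{equation}\label{eq:central}
 \tfrac12\rho\le T\le90\brho+\nu(U^c).
\end{equation}
If $0<\brho\le\frac12$, then also
\begin{equation}\label{eq:central2}
 T\le\Big(1+\frac{C}{\ln(1/\brho)}\Big)\brho+\nu(U^c).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:compare}
\begin{enumerate}
\item Since $\rho\le2T$, no valid upper bound for $T$ is smaller than $\rho/2$. More specifically, $\rho\le\E\omega(f)\le\E|e^{-f}-1|$, which is the integral estimated in \cite[Theorem~3.4]{HK}. For smooth $f$, the Poincar\'e inequality for $\gamma(\,\cdot\mid U)$ \cite{BL} gives
\[
 \rho\le\Big(\tfrac12\int_U|\nabla f|^2\di\gamma\Big)^{1/2}+\gamma(U^c).
\]
This recovers the type of bound used in \cite{KGB,KatBvM,KS}, with a larger numerical constant in \eqref{eq:central} but without strong convexity.
\item The bound can be evaluated. Let $\hat\rho$ be the empirical version of \eqref{eq:rho2} from $N$ independent pairs. By Chernoff's inequality, $\rho\le2\hat\rho+8\ln(1/\beta)/N$ with probability at least $1-\beta$. The cost of certifying the approximation of a log-concave posterior, counted in evaluations of $G$, is therefore independent of $d$.
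\item The proof does not use that $\hat x$ is the mode or that $\Sigma^{-1}$ is the Hessian. The theorem holds for any nondegenerate Gaussian approximation.
\end{enumerate}
\end{remark}

The proof rests on two propositions. The first is an inequality of isoperimetric type.

\begin{proposition}[Tail comparison]\label{prop:tail}
Let $F$ be semiconvex, $\eta>0$, $b:=2\sqrt\eta$ and $L>b/2$. If $\gamma(|F|>\eta)\le\Psi(L)$, then
\[
 \gamma\big(F<-\eta-br-\tfrac12r^2\big)\le\Psi(L+r)\qquad\text{for all }r\ge0 .
\]
Equality holds in the hypothesis and in the conclusion for $F(u)=\eta-\frac12(u_1-L+b)_+^2$.
\end{proposition}

\begin{proposition}[No hidden mass]\label{prop:mass}
Let $F$ be semiconvex, $g:=e^{-F}$, and $\E\omega(F)\le\Delta$ with $0<\Delta\le\frac1{45}$. Let $H(s):=(s-1)_+^2/s$ and $H(0):=0$. Then
\[
 \text{\rm(a)}\ \ \E(g-1)_+\le45\Delta,\qquad
 \text{\rm(b)}\ \ \E\big[g(\ln g)_+\big]\le C\Delta,\qquad
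 \text{\rm(c)}\ \ \E H(g)\le\frac{C\Delta}{\ln(1/\Delta)} .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:central}]
By subadditivity, $2\rho\le2\E\omega(\ln h)\le2\E|h-1|=4T$, which is the lower bound.

If $\brho=0$, then $f$ is constant and $T=0$. If $\brho>\frac1{90}$, both upper bounds are trivial, the second for $C$ large enough. So let $0<\Delta:=2\brho\le\frac1{45}$. By \eqref{eq:rho2} and Fubini's theorem, there is $m\in\R$ with $\E\omega(f-m)\le2\rho$. Define $F:=f-m$ on $U$ and $F:=\infty$ on $U^c$. Then $F$ is semiconvex and $\E\omega(F)\le\Delta$.

Put $g:=e^{-F}$ and $Z:=\E g$, so that $\nu_U$ has density $h_U=g/Z$ with respect to $\gamma$. Since $(1-g)_+\le\omega(F)$, we have $\E(1-g)_+\le\Delta$ and $Z\ge1-\Delta$. Distinguishing the cases $Z\ge1$ and $Z<1$, and using Proposition~\ref{prop:mass}(a), we find
\[
 \dTV(\nu_U,\gamma)=\E(g/Z-1)_+=\E(1-g/Z)_+\le\max\{\E(g-1)_+,\E(1-g)_+\}\le45\Delta .
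\]
As $\dTV(\nu,\nu_U)=\nu(U^c)$, this proves \eqref{eq:central}.

For \eqref{eq:central2}, we write $(h_U-1)_+=(1-1/h_U)_++H(h_U)$ on $U$. For $u\in U$, Jensen's inequality and $\E h_U=1$ give
\[
 \Big(1-\frac1{h_U(u)}\Big)_+\le\E\Big(1-\frac{h_U(X')}{h_U(u)}\Big)_+\le\E\Big(1-\frac{h(X')}{h(u)}\Big)_++\gamma(U^c).
\]
Integrating over $U$, we obtain $\dTV(\nu_U,\gamma)\le\brho+\E H(h_U)$. Let $a:=1/(1-\Delta)$. Since $H$ is nondecreasing and $ag-1=a(g-1)+(a-1)$,
\[
 H(h_U)\le H(ag)\le2aH(g)+2(a-1)^2 .
\]
By Proposition~\ref{prop:mass}(c), $\E H(h_U)\le C\brho/\ln(1/\brho)$, and \eqref{eq:central2} follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tail}}

A half-space has a normal direction, and shifts in that direction are described by the Cameron--Martin formula. The next lemma provides a random direction with the same property for an arbitrary set.

\begin{lemma}\label{lem:direction}
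Let $A$ be a Borel set with $\gamma(A)=\Psi(\alpha)$, $\alpha\in\R$. There are random vectors $X,\xi\in\R^d$ and a standard normal variable $W$ such that, almost surely, $|\xi|\le1$ and $\{X\in A\}=\{W>\alpha\}$, and such that
\begin{equation}\label{eq:CM}
 \E\big[\mathbf 1_E(X-r\xi)\,e^{rW-r^2/2}\big]=\gamma(E)
\end{equation}
for all $r\in\R$ and all Borel sets $E$.
\end{lemma}

\begin{proof}
Let $B$ be a Brownian motion in $\R^d$ with filtration $(\mathcal F_t)$, and let $X:=B_1$. The martingale $M_t:=\mathbb P(X\in A\mid\mathcal F_t)$ converges to $\mathbf 1_A(X)$ as $t\to1$. For $t<1$ it is a smooth function of $(t,B_t)$ with values in $(0,1)$. Set $Y_t:=-\Psi^{-1}(M_t)$, so that $Y_0=-\alpha$, and write $\mathrm dM_t=\varphi(Y_t)\,\sigma_t\cdot\mathrm dB_t$ with $\sigma$ adapted and continuous on $[0,1)$. By It\^o's formula,
\[
 \mathrm dY_t=\sigma_t\cdot\mathrm dB_t+\tfrac12Y_t|\sigma_t|^2\di t .
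\]
With $S_t:=\int_0^t|\sigma_s|^2\di s$ and $\theta_t:=e^{-S_t/2}\sigma_t$, this gives
\[
 e^{-S_t/2}Y_t=-\alpha+\int_0^t\theta_s\cdot\mathrm dB_s,\qquad \int_0^t|\theta_s|^2\di s=1-e^{-S_t}\le1 .
\]
Hence $W:=\int_0^1\theta_s\cdot\mathrm dB_s$ is well defined, and $e^{-S_t/2}Y_t\to W-\alpha$ almost surely as $t\to1$.

Now $Y_t\to\infty$ on $\{X\in A\}$ and $Y_t\to-\infty$ on the complement. It follows that $S_t\to\infty$, so that $\int_0^1|\theta_s|^2\di s=1$ almost surely. It also follows that $W\ge\alpha$ on $\{X\in A\}$ and $W\le\alpha$ on the complement.

By Novikov's criterion, $\E e^{rW-r^2/2}=1$ for all $r$. Thus $W$ is standard normal, and in particular $W\ne\alpha$ almost surely. By Girsanov's theorem, $B_t-r\int_0^t\theta_s\di s$ is a Brownian motion under the measure with density $e^{rW-r^2/2}$. This is \eqref{eq:CM} for $\xi:=\int_0^1\theta_s\di s$, and $|\xi|\le1$ by the Cauchy--Schwarz inequality.
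\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
The case $r=0$ is immediate. Let $r>0$ and $t:=\eta+br+\frac12r^2$, and suppose that $\gamma(F<-t)>\Psi(L+r)$. Since $L>b/2$ and $\gamma$ has no atoms, there is a Borel set $A\subset\{F<-t\}$ with
\[
 \gamma(A)=\Psi(\alpha),\qquad r+b/2\le\alpha<L+r .
\]
Take $X,\xi,W$ from Lemma~\ref{lem:direction}. If $X\in A$ and $F(X-(r+b)\xi)\le\eta$, then \eqref{eq:semi} with $s=r/(r+b)$ gives
\[
 F(X-r\xi)<\frac{-bt+r\eta}{r+b}+\frac{rb}2=-\eta ,
\]
where the equality uses $b^2=4\eta$. Therefore, on $\{W>\alpha\}$, we have $F(X-(r+b)\xi)>\eta$ or $F(X-r\xi)<-\eta$. On the same event $W\ge r+b/2$, which means that $e^{rW-r^2/2}\le e^{(r+b)W-(r+b)^2/2}$. Applying \eqref{eq:CM} with the shifts $r+b$ and $r$, we obtain
\[
 \Psi(\alpha-r)=\E\big[\mathbf 1_{\{W>\alpha\}}e^{rW-r^2/2}\big]\le\gamma(F>\eta)+\gamma(F<-\eta)\le\Psi(L).
\]
Thus $\alpha\ge L+r$, a contradiction. In the equality case, the two events in the statement are $\{u_1>L\}$ and $\{u_1>L+r\}$.
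\end{proof}

\subsection{Proof of Proposition \ref{prop:mass}}

\begin{proof}
Let $p(\eta):=\gamma(|F|>\eta)$. Then
\begin{equation}\label{eq:layer}
 \int_0^\infty e^{-\eta}p(\eta)\di\eta\le\Delta,\qquad p(\eta)\le\frac{\Delta}{\omega(\eta)} .
\end{equation}
Define $L$ by $\Psi(L)=\Delta/\omega(\frac14)$. We have $\Psi(L)\le4.53\Delta<0.101<\Psi(1.27)$, so $L>1.27$. By \eqref{eq:mills},
\begin{equation}\label{eq:L}
 \frac{\varphi(L)}{L-1}-\Psi(L)\le\frac{L+1}{L(L-1)}\Psi(L)\le6.7\,\Psi(L).
\end{equation}
We apply Proposition~\ref{prop:tail} with $\eta=\frac14$ and $b=1$, and write $t(r):=\frac14+r+\frac12r^2$. For increasing $\psi\in C^1$ and $r_0\ge0$, Tonelli's theorem gives
\begin{equation}\label{eq:tonelli}
 \int_{t(r_0)}^\infty\psi'(t)\,\gamma(F<-t)\di t\le\int_{r_0}^\infty\big[\psi(t(r))-\psi(t(r_0))\big]\varphi(L+r)\di r .
\end{equation}
The integrals on the right are evaluated with the identity
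\[
 e^{t(r)}\varphi(L+r)=e^{1/4}\varphi(L)e^{-(L-1)r}.
\]

(a) With $\psi(t)=e^t$ and $r_0=0$, we get $\E(g-e^{1/4})_+\le e^{1/4}\big(\varphi(L)/(L-1)-\Psi(L)\big)$. Moreover, $(\min\{g,e^{1/4}\}-1)_+\le e^{1/4}\omega(F)$. Adding the two bounds and using \eqref{eq:L},
\[
 \E(g-1)_+\le e^{1/4}(1+6.7\cdot4.53)\Delta\le45\Delta .
\]

(b) We have $\E[g(\ln g)_+]=\int_0^\infty\psi'(t)\gamma(F<-t)\di t$ with $\psi(t)=te^t$. The range $t\le\frac14$ contributes at most $C\Delta$ by \eqref{eq:layer}. By \eqref{eq:tonelli} and \eqref{eq:L}, the rest is at most
\[
 e^{1/4}\varphi(L)\int_0^\infty t(r)e^{-(L-1)r}\di r\le\frac{C\varphi(L)}{L-1}\le C\Delta .
\]

(c) Since $H(g)\le(g-1)_+$, part (a) allows us to assume that $\Delta$ is smaller than a suitable universal constant. Then $L_*:=\frac12\sqrt{\ln(1/\Delta)}$ satisfies $L_*>1$ and $\Psi(L_*)\ge2\sqrt\Delta$, and $L\ge L_*$. We have
\[
 \E H(g)=\int_0^\infty2\sinh(t)\,\gamma(F<-t)\di t .
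\]
By \eqref{eq:tonelli} with $\psi(t)=e^t$ and $r_0=1$, the range $t\ge t(1)=\frac74$ contributes at most $C\Delta e^{-L}\le C\Delta/L_*^2$. After the substitution $t=7\eta$, the remaining range contributes at most
\[
 C\int_0^{1/4}\eta\,\gamma(F<-7\eta)\di\eta .
\]
For $\eta\le\sqrt\Delta$, the integrand is at most $\sqrt\Delta\,p(\eta)$. For $\sqrt\Delta<\eta\le\frac14$, \eqref{eq:layer} gives $p(\eta)\le2\sqrt\Delta$. So either $p(\eta)=0$ and the integrand vanishes, or $p(\eta)=\Psi(L_\eta)$ with $L_\eta\ge L_*$. In the latter case we use Proposition~\ref{prop:tail} with $r=b=2\sqrt\eta$, together with \eqref{eq:mills}:
\[
 \eta\,\gamma(F<-7\eta)\le\eta\,\Psi(L_\eta+2\sqrt\eta)\le\eta e^{-2\sqrt\eta L_*}p(\eta)\le L_*^{-2}p(\eta).
\]
By \eqref{eq:layer}, the integral is at most $C(\sqrt\Delta+L_*^{-2})\Delta\le C\Delta/\ln(1/\Delta)$.
\end{proof}

\subsection{Sharpness of the estimate}

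\begin{proposition}\label{prop:sharp}
The following hold already for $d=1$.
\begin{enumerate}
\item[(a)] There are convex $V$ with $\rho\to0$ and $T/\rho\to\frac12$.
\item[(b)] There are convex $V$ with $\rho\to0$ and $T/\rho\ge1+2/\ln(1/\rho)$.
\item[(c)] For every $\beta>0$, there are $V$ with $V+\frac\beta2u^2$ convex, $\rho\to0$ and $T\to1$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each example, $L$ is large, $V$ has its unique minimum at $0$, and $V=\frac12u^2$ on $[-L,L]$. So $\gamma$ is the Laplace approximation.

(a) Let $f=af_1$ with $f_1=\frac12(u-L)_+^2-\frac12(-u-L)_+^2$ and $0<a<1$. Since $\E f_1=0$, we have $T/a\to\frac12\E|f_1|$ as $a\to0$, while
\[
 \rho/a\to\tfrac12\E|f_1(X)-f_1(X')|\ge(1-2\Psi(L))\,\E|f_1| .
\]
Now let $L\to\infty$ and recall that $T\ge\rho/2$.

(b) Let $f=-\frac12(u-L)_+^2$, $g=e^{-f}\ge1$ and $P=\E(g-1)$. As $L\to\infty$,
\[
 P=\varphi(L)\int_0^\infty(1-e^{-r^2/2})e^{-Lr}\di r\sim\frac{\varphi(L)}{L^3},\qquad \E f^2\sim\frac{6\varphi(L)}{L^5}.
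\]
Testing with the set $(-\infty,L]$ gives $T\ge(1-\Psi(L))P/(1+P)$. On the other hand,
\[
 \rho\le\E(1-1/g)=P-\E(g+1/g-2)\le P-\E f^2 .
\]
Hence $T/\rho\ge1+(6+o(1))L^{-2}$. The claim follows because $\ln(1/\rho)\ge L^2/2$ for large $L$.

(c) Let $V=\max\{\frac12u^2-\frac{1+\beta}2(u-L)_+^2,\ \frac\delta2u^2\}$ with $0<\delta<1$. Since $f=0$ on $(-\infty,L]$, we have $\rho\le\Psi(L)$. As $\delta\to0$, we have $\int_L^\infty e^{-V}\to\infty$, so that $\liminf T\ge1-\Psi(L)$.
\end{proof}

\section{Explicit error estimate}\label{sec:explicit}

We now take the assumptions of \cite{HK}, under which the posterior need not be log-concave.

\begin{assumption}\label{ass:HK}
We have $V\in C^3(\R^d)$, and there are $\kappa>0$ and $0<\delta\le1$ such that $\|D^3V(u)\|\le\kappa$ and $V(u)\ge\frac\delta2|u|^2$ for all $u$. Here $\|\cdot\|$ is the operator norm of a trilinear form.
\end{assumption}

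Assumptions 3.1--3.3 of \cite{HK} imply this with the same $\delta$ and with $\kappa=(1+\eps)\eps^{1/2}K$, where $K$ is their bound on $D^3\Phi$ and $D^3R$ in the norm $|\Sigma^{-1/2}\cdot|$.

\begin{theorem}\label{thm:explicit}
Suppose that Assumption~\ref{ass:HK} holds and that
\begin{equation}\label{eq:range}
 \kappa^2d\le\frac{\delta}{4\ln(4/\delta)} .
\end{equation}
Then
\begin{equation}\label{eq:explicit}
 \tfrac12\rho\le T\le90\rho+91e^{-\delta/(8\kappa^2)},
\end{equation}
and the exponential is at most $2^{-d}$. Moreover,
\begin{equation}\label{eq:chain}
 \rho\le\big(\tfrac12\Var f(X)\big)^{1/2}\le\big(\tfrac12\E|\nabla f|^2\big)^{1/2}\le\frac{\kappa(d+1)}{\sqrt8}.
\end{equation}
\end{theorem}

For comparison, \cite[Theorem~4.1]{HK} requires $\kappa\le\frac34(\delta/d)^{3/2}$ and a further condition, and gives $T\le C\kappa d^{3/2}$.

\begin{proof}
Since $D^2V(u)\succeq(1-\kappa|u|)\mathrm{Id}$, Assumption~\ref{ass:convex} holds with $U=\{|u|\le1/\kappa\}$. We have $|f(u)|\le\kappa|u|^3/6$ and $\E|X|^3\le2d^{3/2}$, and \eqref{eq:range} implies $\kappa\sqrt d\le\frac12$. Thus $\E e^{-f}\ge e^{-\E f}\ge e^{-d/6}$. Both $\gamma(U^c)$ and $\nu(U^c)$ are therefore at most
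\[
 \frac{e^{d/6}}{(2\pi)^{d/2}}\int_{U^c}e^{-\delta|u|^2/2}\di u\le e^{d/6}\Big(\frac2\delta\Big)^{d/2}e^{-\delta/(4\kappa^2)}\le\Big(\frac4\delta\Big)^{d/2}e^{-\delta/(4\kappa^2)} .
\]
Condition \eqref{eq:range} says that $e^{-\delta/(8\kappa^2)}\le(\delta/4)^{d/2}$. So the last expression is at most $e^{-\delta/(8\kappa^2)}\le2^{-d}$, and Theorem~\ref{thm:central} yields \eqref{eq:explicit}.

The first inequality in \eqref{eq:chain} follows from $\omega(t)\le|t|$, and the second is the Gaussian Poincar\'e inequality. The third follows from $|\nabla f(u)|\le\kappa|u|^2/2$ and $\E|X|^4=d(d+2)$.
\end{proof}

\begin{remark}\label{rem:example}
The earlier bounds can be far from the true error. For $n\ge1$ and a small universal $c$, let
\[
 f(u)=c\,n^{-3}d^{-1/2}\sum_{i=1}^d\sin^3(nu_i).
\]
Then $V$ is convex, Assumption~\ref{ass:HK} holds with $\delta=\frac12$ and $\kappa\asymp d^{-1/2}$, and \eqref{eq:range} is satisfied. Theorem~\ref{thm:central} and the first inequality in \eqref{eq:chain} give $T\le Cn^{-3}$. In contrast, $(\E|\nabla f|^2)^{1/2}\asymp n^{-2}$ and $\kappa d\asymp\sqrt d$.
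\end{remark}

\subsection{Increasing problem dimension}

Theorem~\ref{thm:explicit} immediately gives a necessary and sufficient condition for convergence.

\begin{corollary}
For a sequence of problems with $d\to\infty$ that satisfy Assumption~\ref{ass:HK} and \eqref{eq:range}, we have $T\to0$ if and only if $f(X)-f(X')\to0$ in probability.
\end{corollary}

The factor $\frac14$ in \eqref{eq:range} cannot be replaced by a large constant, so the dependence on $d$ and $\delta$ is optimal.

\begin{proposition}\label{prop:range}
For every $d$ and every $\delta$ below a universal constant, there is a $V$ that satisfies Assumption~\ref{ass:HK} with $\kappa^2d=C\delta/\ln(1/\delta)$, for which $\rho\le\delta^{d/4}$ and $T\ge1-2\delta^{d/4}$.
\end{proposition}

\begin{proof}
Fix a smooth $\chi\colon[0,\infty)\to[0,1]$ that equals $0$ on $[0,1]$ and $1$ on $[4,\infty)$. Let
\[
 V(u):=\tfrac12|u|^2\big(1-(1-\delta)\chi(|u|^2/a^2)\big),\qquad a^2:=\frac{d\ln(1/\delta)}{18\delta}.
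\]
Then $V\ge\frac\delta2|u|^2$, and the chain rule gives $\|D^3V\|\le C/a$. Since $f=0$ on $\{|u|\le a\}$,
\[
 \rho\le\gamma(|u|>a)\le2^{d/2}e^{-a^2/4}\le\delta^{d/4}
\]
for small $\delta$. The unit ball contains a cube of side $2/\sqrt d$, so the shell $\{2a\le|u|\le3a\}$ has volume at least $(2a/\sqrt d)^d$. On this shell $V\le9\delta a^2/2=\frac d4\ln(1/\delta)$. Hence, for small $\delta$,
\[
 \E e^{-f}\ge\Big(\frac{2a^2}{\pi d}\Big)^{d/2}\delta^{d/4}=\Big(\frac{\ln(1/\delta)}{9\pi}\Big)^{d/2}\delta^{-d/4}\ge\delta^{-d/4}.
\]
It follows that $\nu(|u|\le a)\le\delta^{d/4}$, while $\gamma(|u|\le a)\ge1-\delta^{d/4}$.
\end{proof}

\section{Errors of arbitrary size}\label{sec:whole}

Theorem~\ref{thm:central} determines small errors up to a factor close to $2$, and large errors only up to a constant. In this section we determine $T$ up to a factor $1+o(1)$ in the whole range. The key is a converse of Pinsker's inequality. We write $\KL(h\gamma\,\|\,\gamma)=\E[h\ln h]$ for the relative entropy and $W_2$ for the quadratic Wasserstein distance.

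\begin{theorem}\label{thm:pinsker}
Let $\nu$ be any probability measure on $\R^d$ with a log-concave density, and let $T=\dTV(\nu,\gamma)$. Then
\[
 \tfrac12W_2(\nu,\gamma)^2\le\KL(\nu\,\|\,\gamma)\le\frac{CT}{(1-T)^{C}} .
\]
\end{theorem}

The first inequality is due to Talagrand \cite{Tal}. The linear order at $T=0$ is sharp, since $\KL=-\ln(1-T)$ when $\nu$ is a normalized restriction of $\gamma$ to a convex set.

Now let Assumption~\ref{ass:convex} hold. Draw $X_1,\dots,X_N$ independently from $\gamma$, and set
\[
 g_i:=e^{-f(X_i)}\mathbf 1_U(X_i),\qquad \hat T_N:=\frac12\sum_{i=1}^N\Big|\frac{g_i}{g_1+\dots+g_N}-\frac1N\Big| ,
\]
with $\hat T_N:=1$ if all $g_i$ vanish. Let $T_U:=\dTV(\nu_U,\gamma)$, so that $|T-T_U|\le\nu(U^c)$.

\begin{theorem}\label{thm:weights}
If Assumption~\ref{ass:convex} holds with $\gamma(U)\ge\frac12$, then for all $N\ge1$,
\[
 \E\big|\hat T_N-T_U\big|\le\frac{C\,T_U}{\big(\ln(2+NT_U)\big)^{c}} .
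\]
\end{theorem}

The condition $NT_U\to\infty$ is necessary for the relative error to vanish. Indeed, if $f$ is constant on $U$, then $\hat T_N=0$ with probability at least $1-NT_U$. A consequence of the theorem is that the limiting law of $f(X)$ determines the limiting error, with no assumption of uniform integrability.

\begin{corollary}
Consider a sequence of problems, in arbitrary dimensions, that satisfy Assumption~\ref{ass:convex} with $\gamma(U^c)+\nu(U^c)\to0$. Suppose that $f(X)$, after subtracting suitable constants, converges in law to a real random variable $Y$. Then
\[
 T\to\tfrac12\E\big|e^{-Y}/\E e^{-Y}-1\big|
\]
if $\E e^{-Y}<\infty$, and $T\to1$ otherwise. For $Y\sim\mathcal N(0,\sigma^2)$ the limit is $1-2\Psi(\sigma/2)$.
\end{corollary}

\begin{proof}
For fixed $N$, $\E\hat T_N$ converges to the corresponding mean for $N$ independent copies of $Y$. By the law of large numbers, that mean tends to the stated limit as $N\to\infty$. By Theorem~\ref{thm:weights}, $|\E\hat T_N-T_U|\le C(\ln N)^{-c}$ for $N\ge2$, uniformly along the sequence.
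\end{proof}

\subsection{Proof of Theorem \ref{thm:pinsker}}

We use McCann's interpolation inequality \cite{McC} in the following form. Let $(X_0,X_1)$ be the $W_2$-optimal coupling of two Lebesgue densities $p_0,p_1$ with finite second moments. Then $X_s:=(1-s)X_0+sX_1$ has a density $p_s$, and $p_s(X_s)\le p_0(X_0)^{1-s}p_1(X_1)^s$ almost surely.

The next lemma is an analogue of Borell's lemma \cite{Borell} for the log-likelihood ratio. For the Lebesgue reference measure, the variance of the log-density is at most $d$ \cite{FMW}. For the Gaussian reference measure, we obtain a bound without the dimension.

\begin{lemma}\label{lem:varent}
Let $\nu=h\gamma$ be a log-concave probability measure, $\ell:=\ln h$ and $k:=\KL(\nu\,\|\,\gamma)$. Then $\nu\big(\ell>8t^2(k+1)\big)\le e^{-t}$ for all $t\ge1$. Consequently, $\int\ell^2\di\nu\le C_0(k+1)^2$ with a universal constant $C_0$.
\end{lemma}

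\begin{proof}
A log-concave density has finite entropy and finite second moment, so $\ell\in L^1(\nu)$. Let $A$ be a Borel set with $\nu(A)=e^{-t}$, let $\nu_1:=\nu(\,\cdot\mid A)$, and put
\[
 k_1:=\KL(\nu_1\|\,\gamma)=t+\int\ell\di\nu_1 .
\]
Let $(X_0,X_1)$ be the optimal coupling of $\nu$ and $\nu_1$, and let $s:=1/t$. By McCann's inequality and the log-concavity of $\nu$, the law of $X_s$ is at most $e^{st}\nu=e\nu$. Since $\int\ell_-\di\nu=\E[h(\ln h)_-]\le1/e$, we get
\[
 \E\ell(X_s)\le e\int\ell_+\di\nu\le ek+1 .
\]
On the other hand, $-\ell$ is semiconvex. By Talagrand's inequality and the triangle inequality, $\frac12\E|X_0-X_1|^2\le(\sqrt k+\sqrt{k_1})^2$. Thus \eqref{eq:semi} gives
\[
 \E\ell(X_s)+1\ge(1-s)k+sk_1-s(1-s)\big(\sqrt k+\sqrt{k_1}\big)^2=\big(s\sqrt{k_1}-(1-s)\sqrt k\big)^2 .
\]
Therefore $k_1\le t^2(\sqrt k+\sqrt{ek+2})^2\le8t^2(k+1)$. If the set $\{\ell>8t^2(k+1)\}$ had $\nu$-measure larger than $e^{-t}$, we could choose $A$ inside it and reach a contradiction.

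The moment bound follows by integrating the tail estimate, since $\int\ell_-^2\di\nu\le4e^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pinsker}]
Write $\nu=h\gamma$. If $0<T\le\frac1{90}$, we apply Proposition~\ref{prop:mass}(b) with $F=-\ln h$ and $\Delta=2T$, and obtain $\KL(\nu\,\|\,\gamma)\le CT$. It remains to show that $\KL(\nu\,\|\,\gamma)\le C(1-T)^{-C}$ in general.

For $0<\theta\le1$, let $\Lambda(\theta):=\ln\E h^\theta$ and $\nu^\theta:=h^\theta e^{-\Lambda(\theta)}\gamma$. These are log-concave probability measures. The function $k(\theta):=\KL(\nu^\theta\|\,\gamma)$ equals $\theta\Lambda'(\theta)-\Lambda(\theta)$ on $(0,1)$, where it is smooth. It is continuous at $\theta=1$ because $h^\theta\ln h$ is monotone in $\theta$. For $\frac12\le\theta<1$, Lemma~\ref{lem:varent} gives
\[
 k'(\theta)=\theta\Lambda''(\theta)=\frac1\theta\Var_{\nu^\theta}\Big(\ln\frac{\mathrm d\nu^\theta}{\mathrm d\gamma}\Big)\le2C_0\big(k(\theta)+1\big)^2 .
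\]
Hence $(k(\theta)+1)^{-1}\le(k(1)+1)^{-1}+2C_0(1-\theta)$. Since $(\Lambda/\theta)'=k/\theta^2\ge k$ and $\Lambda(1)=0$, it follows that
\[
 -2\Lambda(\tfrac12)\ge\int_{1/2}^1k(\theta)\di\theta\ge\frac1{2C_0}\ln\big(1+C_0(k(1)+1)\big)-\frac12 .
\]
Finally, $e^{\Lambda(1/2)}=\E\sqrt h\ge\E\min\{1,h\}=1-T$. Thus $C_0k(1)\le e^{C_0}(1-T)^{-4C_0}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weights}}

The first step is a truncation argument in the spirit of Chatterjee and Diaconis \cite{CD}. The second step handles errors close to $1$.

\begin{proof}
In this proof we write $T$ for $T_U$ and $h$ for the density of $\nu_U$ with respect to $\gamma$. Let $h_i:=h(X_i)$ and $\bar h:=\frac1N\sum_ih_i$. With the convention $0/0=0$,
\[
 \hat T_N=\frac1N\sum_i(1-h_i/\bar h)_+ .
\]
This differs from $\tilde T:=\frac1N\sum_i(1-h_i)_+$ by at most $|\bar h-1|$. Since $\E\tilde T=T$ and $\E|\bar h-1|\le2T$, we always have $\E|\hat T_N-T|\le4T$. We may therefore assume that $n:=NT$ exceeds a large universal constant.

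Let $M:=\sqrt n$. We have $\Var\tilde T\le T/N$ and $\Var\min\{h,M\}\le M\E|h-1|=2MT$. By convexity, $(h-M)_+\ln M\le h\ln h-h+1$, so that $\E(h-M)_+\le\KL(\nu_U\|\,\gamma)/\ln M$. Splitting $h=\min\{h,M\}+(h-M)_+$, we obtain
\begin{equation}\label{eq:IS}
 \E|\hat T_N-T|\le3\sqrt{MT/N}+\frac{2\KL(\nu_U\|\,\gamma)}{\ln M} .
\end{equation}
Let $C_1\ge1$ be an admissible exponent in Theorem~\ref{thm:pinsker}, and let $\lambda:=(\ln n)^{-1/(2C_1)}<\frac12$. If $T\le1-\lambda$, then \eqref{eq:IS} is at most $3Tn^{-1/4}+CT(\ln n)^{-1/2}$, and we are done.

Suppose now that $T>1-\lambda$. For $q>0$, the probability measure proportional to $\min\{h,q\}\gamma$ is log-concave. Its distance $T^q$ to $\gamma$ is continuous in $q$. It tends to $T$ as $q\to\infty$ and to $\gamma(U^c)\le\frac12$ as $q\to0$. So we can choose $q$ with $T^q=1-\lambda$.

Let $\hat T_N^q$ be the estimator built from the weights $\min\{h_i,q\}$, and let $\bar h^q$ be their mean. Since $\bar h^q\le\bar h$ and $\bar h^q\le q$,
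\[
 1-\hat T_N=\frac1N\sum_i\min\Big\{1,\frac{h_i}{\bar h}\Big\}\le\frac1N\sum_i\min\Big\{1,\frac{\min\{h_i,q\}}{\bar h^q}\Big\}=1-\hat T_N^q .
\]
Hence $|\hat T_N-T|\le(1-\hat T_N)+(1-T)\le|\hat T_N^q-T^q|+2\lambda$. We apply \eqref{eq:IS}, with the same $M$, and Theorem~\ref{thm:pinsker} to the truncated measure. As $N\ge n$, this gives $\E|\hat T^q_N-T^q|\le C(\ln n)^{-1/2}$. Thus $\E|\hat T_N-T|\le C\lambda\le2CT\lambda$.
\end{proof}

\section{Outlook}

For posteriors that are log-concave on a convex set of high probability, the error of the Laplace approximation is governed by the law of the Taylor remainder under the approximation itself. Neither derivatives nor the dimension enter this description.

Some quantitative questions remain. The constant $90$ in \eqref{eq:central} is not optimized, and for errors of moderate size the bounds of \cite{KGB,KS} can be numerically smaller. We have also not found the best exponents in Theorems~\ref{thm:pinsker} and~\ref{thm:weights}. Uniform distributions on long intervals show that the exponent of $1-T$ in Theorem~\ref{thm:pinsker} is at least $2$, whereas our proof gives a much larger value.

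\end{document}
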